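\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{exam}[thm]{Example}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\X}{\mathfrak{X}}
\newcommand{\F}{\mathtt{F}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\aq}{/\!\!/}
\newcommand{\leqs}{\leqslant}
\newcommand{\geqs}{\geqslant}
\newcommand{\SL}{\mathrm{SL}}
\renewcommand{\hom}{\mathrm{Hom}}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\Lie}{Lie}

\begin{document}

\title[Minimal Stabilizers and Character Varieties]{Minimal Stabilizers and Homotopy of Character Varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\X_r(G)$ be the character variety of a free group of rank $r$ in a connected complex reductive group $G$. We give a short proof of the theorem of Gu\'erin--Lawton--Ramras that identifies the smooth locus of $\X_r(G)$, shows that all other points are topological singularities, and computes the homotopy groups of the smooth locus in a stable range. We first obtain the codimension bounds from a count of roots that needs no classification. We then show that a minimal non-trivial stabilizer embeds in $\C^*$, which reduces the study of singularities to lens spaces and rank one matrices. Finally, we compute the homotopy groups and find the exact codimension that governs the stable range.
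\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Let $G$ be a connected reductive algebraic group over $\C$, with adjoint group $PG=G/Z(G)$, and let $\F_r$ be free of rank $r\geqs 2$. The group $PG$ acts on $\hom(\F_r,G)=G^r$ by conjugation, and the affine quotient $\X_r(G)=G^r\aq PG$ is the {\it character variety}. A representation is {\it irreducible} if no proper parabolic subgroup contains its image, and {\it reducible} otherwise. An irreducible representation is {\it good} or {\it bad} according as its stabilizer in $PG$ is trivial or not. If $G$ is a torus, then $\X_r(G)=G^r$ consists of good points and there is nothing to prove. So we take $G$ non-abelian, and write $R$ for the least rank of a simple ideal of its Lie algebra.

The main theorem of Gu\'erin, Lawton and Ramras \cite{GLR}, which settled conjectures from \cite{FL,FLR}, has three parts. First, the bad representations have complex codimension at least $2(r-1)R$ in $G^r$ \cite[Theorem 4.14]{GLR}. Second, if $r\geqs 3$ or $R\geqs 2$, then the good points, the smooth points, and the points of $\X_r(G)$ with a Euclidean neighborhood are all the same \cite[Theorems 5.10, 5.13, 5.17]{GLR}. Third, if $C$ is the real codimension in $G^r$ of the set of representations that are not good, then
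$$\pi_k(\X_r(G)^{good})\cong\pi_k(G)^r\times\pi_{k-1}(PG)\qquad\text{for }1\leqs k\leqs C-2$$
\cite[Theorem 6.10]{GLR}. In particular, when $r\geqs 3$ or $R\geqs 2$, the smooth locus has fundamental group $\pi_1(G)^r$ and second homotopy group $\pi_1(PG)$. We prove these statements as Theorems \ref{codim-thm}, \ref{sing-thm}, \ref{htpy-thm} and Corollary \ref{smooth-cor}. Beyond textbook Lie theory and topology, we use only the description of stable points in $G^r$ and Luna's Slice Theorem.

Most of the work in \cite{GLR} goes into the first two parts. The codimension bound is read off, type by type, from tables of Levi and Borel--de Siebenthal subalgebras. We replace the tables by one elementary observation on root systems (Lemma \ref{root-lem}). The algebraic singularities are found in \cite{GLR} by extending theorems of Richardson \cite[Theorem 8.9]{Ri} and of \cite{FL,FLR}, and two further arguments show that they are topological. The one for reducible points uses Zariski dense representations in Levi subgroups and a spectral sequence for weighted $\C^*$-quotients. The one for bad points uses uniqueness of cone neighborhoods, Alexander duality and covering dimension. Here a single argument does all of this, and Richardson's theorem is a consequence. In a given open set we pick a point whose stabilizer is minimal among the non-trivial ones. Testing minimality on two kinds of vectors in the slice shows that every root is trivial or injective on this stabilizer (Lemma \ref{min-lem}). Only two explicit local models remain, and $H_1$ or $H_2$ of the link shows that neither is a manifold.

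Several ingredients are borrowed. The plan of moving to a nearby point with abelian stabilizer and examining its local topology is that of \cite{GLR}, following \cite{FL} and, in spirit, Mumford \cite{Mu}. Points with minimal non-trivial stabilizer form the {\it subprincipal} strata of Schwarz, who studies them for multiples of the adjoint representation \cite[Section 7]{Sch}. Herbig, Schwarz and Seaton \cite[Theorem 3.21]{HSS} detect algebraic singularities of symplectic quotients by passing to a subprincipal slice and considering homotopy groups of the punctured quotient. The form of the slice in Lemma \ref{slice-lem} is used for tuples in a Lie algebra by Kuttler and Reichstein \cite{KR}. The dimension count for reducible representations is from \cite{FLR}. Our proof of the third part follows \cite{FLR,GLR}, except that we split the exact sequence by coning off an orbit, where \cite{GLR} uses homotopy orbit spaces.

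The last section, which the main theorem does not need, computes $C$ exactly. This corrects an estimate in \cite{GLR} for groups with several simple factors. The classification of CI groups in \cite[Section 8]{GLR} is a separate result, and we do not revisit it.

\section{Preliminaries}

Topological terms refer to the analytic topology, and homology has integer coefficients. Dimensions and codimensions of varieties are complex, with the exception of $C$. We write $\g=\mathfrak z\oplus[\g,\g]$ for the Lie algebra of $G$, where $\mathfrak z$ is the center, and identify $[\g,\g]$ with $\Lie(PG)$. Since $PG$ is adjoint, an element of one of its maximal tori on which all roots equal $1$ is the identity.

\subsection{Representations: Good, Bad, \& Reducible}
Let $\pi:G^r\to\X_r(G)$ be the quotient map. Each fiber of $\pi$ contains exactly one closed orbit, which lies in the closure of every orbit in that fiber. Representations with closed orbit are {\it polystable}, and their stabilizers are reductive. Whenever we write $[\rho]$ for a point of $\X_r(G)$, the representative $\rho$ is polystable. Stabilizers of representations are taken in $PG$.

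By the Hilbert--Mumford criterion, $\rho$ is irreducible if and only if it is polystable with finite stabilizer \cite[Theorem 4.1]{Ri}. Its orbit is then closed and of maximal dimension, so it is a whole fiber of $\pi$. Thus the three kinds of representations have disjoint images $\X_r(G)^{good}$, $\X_r(G)^{bad}$ and $\X_r(G)^{red}$. These consist of the points $[\rho]$ whose stabilizer is, respectively, trivial, finite but non-trivial, and infinite. The irreducible locus and the good locus are Zariski open, both in $G^r$ and in $\X_r(G)$; see \cite[Section 1]{JM}.

\subsection{Slices}
Let $\rho$ be polystable with stabilizer $H$. Its {\it slice} is the $H$-module $V=T_\rho(G^r)/T_\rho(PG\cdot\rho)$. Let $q:V\to V\aq H$ be the quotient map.

\begin{thm}[Luna \cite{Lu}]\label{luna}
There are open neighborhoods $N'$ of $[0]$ in $V\aq H$ and $N$ of $[\rho]$ in $\X_r(G)$, and a $PG$-equivariant biholomorphism
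$$PG\times_H q^{-1}(N')\longrightarrow\pi^{-1}(N),\qquad [1,0]\longmapsto\rho,$$
which induces an isomorphism of analytic spaces $N'\cong N$.
\end{thm}

This is the \'etale slice theorem at a smooth point, restricted to a neighborhood on which the two \'etale maps of quotients are open embeddings.

For $v\in q^{-1}(N')$, let $\rho_v$ be the image of $[1,v]$. By equivariance, the stabilizer of $\rho_v$ is the stabilizer $H_v$ of $v$ in $H$, and $\rho_v$ is polystable if and only if $Hv$ is closed. The case $H=1$ shows that good points are smooth, and that $\pi$ is a principal $PG$-bundle over $\X_r(G)^{good}$.

\begin{lem}\label{slice-lem}
As an $H$-module, $V\cong\g^{r-1}\oplus\mathfrak z\oplus\Lie(H)$, with the adjoint action on each summand.
\end{lem}

\begin{proof}
Since $H$ fixes $\rho$, translation by $\rho$ identifies $T_\rho(G^r)$ equivariantly with $\g^r$. The tangent space to the orbit is $[\g,\g]/\Lie(H)$. The claim follows because $H$-modules are completely reducible.
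\end{proof}

\section{Bounding Codimensions by Counting Roots}

Let $\Delta$ be the root system of $G$, with a choice of positive roots, and let $\Z\Delta$ be the root lattice.

\begin{lem}\label{root-lem}
A non-zero homomorphism $\chi$ from $\Z\Delta$ to an abelian group is non-zero on at least $R$ positive roots.
\end{lem}

\begin{proof}
Choose an irreducible component $\Delta'$ of $\Delta$ for which the set $S=\{\alpha\in\Delta'\mid\chi(\alpha)\neq0\}$ is non-empty, and let $E$ be the real span of $S$. Suppose $\beta\in\Delta'$ is not in $E$, so that $\chi(\beta)=0$. For $\alpha\in S$, the root $s_\beta(\alpha)=\alpha-\langle\alpha,\beta^\vee\rangle\beta$ has the same image under $\chi$ as $\alpha$. It therefore lies in $E$, which forces $\langle\alpha,\beta^\vee\rangle=0$. Hence $\Delta'\subset E\cup E^\perp$, and irreducibility gives $\Delta'\subset E$. Since $S=-S$, the positive roots in $S$ span $E$, and $\dim E\geqs R$.
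\end{proof}

\begin{thm}\label{codim-thm}
For every $r\geqs2$,
\begin{align*}
\codim\hom(\F_r,G)^{bad}&\geqs2(r-1)R,\\
\codim\hom(\F_r,G)^{red}&\geqs(r-1)R.
\end{align*}
Consequently $C\geqs2(r-1)R$.
\end{thm}

\begin{proof}
Let $\rho$ be bad, with finite stabilizer $H$ and slice $V$. Every $\rho_v$ is irreducible, and $\rho_v$ is bad exactly when $v$ lies in the fixed space $V^h$ of some $h\neq1$ in $H$. By Theorem \ref{luna} and Lemma \ref{slice-lem}, the codimension of the bad locus at $\rho$ is
\begin{equation}\label{bad-eq}
\min_{1\neq h\in H}\codim V^h=(r-1)\min_{1\neq h\in H}\codim\g^h.
\end{equation}
Each such $h$ has finite order, so it lies in a maximal torus of $PG$, and $\codim\g^h$ is the number of roots with $\alpha(h)\neq1$. Lemma \ref{root-lem}, applied to $\alpha\mapsto\alpha(h)$, shows that there are at least $2R$ of these.

Every reducible representation is in the image of the map
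\begin{equation}\label{red-eq}
G\times_PP^r\longrightarrow G^r,\qquad[g,\rho]\longmapsto g\rho g^{-1},
\end{equation}
for one of the finitely many standard maximal parabolic subgroups $P$. The source has dimension $r\dim G-(r-1)\dim G/P$. If $P$ corresponds to the simple root $\alpha_i$, then $\dim G/P$ is the number of positive roots in which $\alpha_i$ has non-zero coefficient. Lemma \ref{root-lem}, applied to that coefficient, gives $\dim G/P\geqs R$.
\end{proof}

\section{Singularities}

\subsection{Minimal Stabilizers}

\begin{lem}\label{min-lem}
Let $\Omega\subset\X_r(G)$ be an open set not contained in $\X_r(G)^{good}$. Then there is a point $[\rho]\in\Omega$ whose stabilizer $H$ is non-trivial and satisfies:
\begin{enumerate}
\item $H$ lies in a maximal torus $T$ of $PG$;
\item every root of $T$ is either trivial or injective on $H$.
\end{enumerate}
\end{lem}

\begin{proof}
Consider the non-trivial stabilizers of polystable representations in $\pi^{-1}(\Omega)$. They are Zariski closed in $PG$, so one of them is minimal under inclusion. Call it $H$, and let $\rho$ be a corresponding representation, with slice $V$. If $v\in V$ has a closed $H$-orbit, then for small $\epsilon\neq0$ the representation $\rho_{\epsilon v}$ is polystable, lies over $\Omega$, and has stabilizer $H_v\subset H$. By Lemma \ref{slice-lem}, $V$ contains a copy of $\g$. So minimality gives:
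\begin{equation}\label{star}
\text{if $v\in\g$ and $Hv$ is closed, then $H_v=1$ or $H_v=H$.}\tag{$\star$}
\end{equation}

(1) Being reductive and non-trivial, $H$ contains a semisimple element $s\neq1$. Choose a maximal torus of $PG$ containing $s$, and a regular element $x$ of its Lie algebra. Recall that the $PG$-orbit of $x$ is closed, and that the $PG$-stabilizer of each point of this orbit is a maximal torus.

If $Hx$ is closed, put $v=x$; then $s\in H_v$. Otherwise, take $v$ in a closed $H$-orbit in the boundary of $Hx$; then $\dim Hv<\dim Hx$, so $H_v$ is infinite. In both cases $(\star)$ shows that $H$ fixes $v$. Since $v\in\overline{Hx}\subset PG\cdot x$, the $PG$-stabilizer of $v$ is a maximal torus $T$, and $H\subset T$.

(2) Given a root $\alpha$ of $T$, let $v=e_\alpha+e_{-\alpha}$, where $e_{\pm\alpha}$ are non-zero root vectors. The orbit $Hv=\{te_\alpha+t^{-1}e_{-\alpha}\mid t\in\alpha(H)\}$ is finite or a hyperbola, so it is closed. Its stabilizer $H_v$ is the kernel of $\alpha|_H$. Now apply $(\star)$.
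\end{proof}

\subsection{Smooth Points and Manifold Points}

As in \cite{GLR}, a point is {\it ugly} if none of its open neighborhoods is homeomorphic to a Euclidean space. Ugly points are singular.

\begin{thm}\label{sing-thm}
For every $r\geqs2$, the bad points of $\X_r(G)$ are ugly orbifold singularities. If $r\geqs3$ or $R\geqs2$, then the reducible points are ugly too. In that case the singular locus and the ugly locus both equal $\X_r(G)^{red}\cup\X_r(G)^{bad}$.
\end{thm}

\begin{proof}
By Theorem \ref{luna}, good points are smooth and bad points are orbifold points, so only ugliness needs proof. Suppose that a point which is not good has an open neighborhood $\Omega$ that is a topological manifold. If the point is bad, shrink $\Omega$ so that it lies in the irreducible locus. If the point is reducible, our hypothesis says that $(r-1)R\geqs2$.

Take $[\rho]\in\Omega$ and $H\subset T$ as in Lemma \ref{min-lem}. The abelian group $H$ acts trivially on $\mathfrak z\oplus\Lie(H)$. So by Lemma \ref{slice-lem} the slice is $V=\C^a\oplus W$, where $H$ fixes $\C^a$, and $W$ is the sum of $r-1$ copies of each root space $\g_\alpha$ with $\alpha|_H\neq1$. These roots come in opposite pairs, and Lemma \ref{root-lem}, applied to $\alpha\mapsto\alpha|_H$, gives
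$$\dim W=2m,\qquad m\geqs(r-1)R\geqs1.$$
Every weight of $H$ on $W$ is injective. In particular, $H$ is finite cyclic or isomorphic to $\C^*$.

Put $Y=W\aq H$ and $Y^*=Y-\{[0]\}$. The space $Y$ is contractible, by scaling. By Theorem \ref{luna}, $\Omega$ near $[\rho]$ is homeomorphic to $\C^a\times Y$ near the origin. Excision and the K\"unneth formula give, for $j\geqs1$,
$$H_{2a+j+1}(\Omega,\Omega-\{[\rho]\})\cong H_{j+1}(Y,Y^*)\cong H_j(Y^*).$$
Smooth points are dense in the irreducible variety $\X_r(G)$, so the manifold $\Omega$ has real dimension $2\dim\X_r(G)=2a+2\dim Y$. Its local homology vanishes in all other degrees. Therefore
\begin{equation}\label{link-eq}
H_j(Y^*)=0\qquad\text{for all $j\geqs1$ other than $j=2\dim Y-1$.}
\end{equation}

Suppose $H$ is finite. Its weights are injective, so it acts freely on $W-\{0\}\simeq S^{4m-1}$, which is simply connected. Thus $H_1(Y^*)\cong H\neq0$. Since $2\dim Y-1=4m-1>1$, this contradicts \eqref{link-eq}.

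Suppose $H\cong\C^*$. Then $\Omega$ contains a reducible point, so we are in the case $m\geqs(r-1)R\geqs2$. The only injective characters of $\C^*$ are $t^{\pm1}$, so $W=\C^m\oplus\C^m$ with $t\cdot(u,w)=(tu,t^{-1}w)$. The invariants $u_iw_j$ identify $Y^*$ with the space of $m\times m$ matrices of rank one, and
$$(\C^m-\{0\})\times(\C^m-\{0\})\longrightarrow Y^*$$
is a principal $\C^*$-bundle. Its total space is $2$-connected because $m\geqs2$. Hence $Y^*$ is simply connected and $H_2(Y^*)\cong\pi_2(Y^*)\cong\pi_1(\C^*)=\Z$. Since $2\dim Y-1$ is odd, this again contradicts \eqref{link-eq}.
\end{proof}

\begin{rem}
The proof used only the local homology of $\Omega$. So the points in the theorem do not even have a neighborhood that is an integral homology manifold.
\end{rem}

\section{Homotopy Groups of the Good Locus}

Write $U=\hom(\F_r,G)^{good}$. Its complement in the connected manifold $G^r$ is Zariski closed, and so is a finite union of submanifolds of real codimension at least $C$. By transversality, the pair $(G^r,U)$ is $(C-1)$-connected. Theorem \ref{codim-thm} gives $C\geqs2$, so $U$ and $\X_r(G)^{good}$ are non-empty and path-connected.

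\begin{thm}\label{htpy-thm}
For $r\geqs2$ and $1\leqs k\leqs C-2$,
$$\pi_k(\X_r(G)^{good})\cong\pi_k(G)^r\times\pi_{k-1}(PG).$$
\end{thm}

\begin{proof}
Fix a base point $\rho\in U$. Its orbit $O\cong PG$ is a fiber of the bundle $U\to\X_r(G)^{good}$. Choose a path $\gamma$ in $G^r$ from $\rho$ to the trivial representation. As $PG$ fixes the endpoint, the formula $(g\cdot\rho,t)\mapsto g\cdot\gamma(t)$ extends the inclusion of $O$ to a map $c:\mathrm{Cone}(O)\to G^r$. In particular, $O\to G^r$ is trivial on homotopy groups.

Let $k=1$. Since $O$ is connected, $\pi_1(\X_r(G)^{good})$ is the cokernel of $\pi_1(O)\to\pi_1(U)\cong\pi_1(G^r)$. This map is trivial, so the cokernel is $\pi_1(G)^r$.

Let $2\leqs k\leqs C-2$. Homotopy lifting and the exact sequence of the triple $(G^r,U,O)$ give
$$\pi_k(\X_r(G)^{good})\cong\pi_k(U,O)\cong\pi_k(G^r,O),$$
so the last group is abelian. The pair $(G^r,O)$ yields the exact sequence
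$$0\longrightarrow\pi_k(G)^r\longrightarrow\pi_k(G^r,O)\stackrel{\partial}{\longrightarrow}\pi_{k-1}(O)\longrightarrow0.$$
By naturality of $\partial$, the composite
$$\pi_{k-1}(O)\stackrel{\partial^{-1}}{\longrightarrow}\pi_k(\mathrm{Cone}(O),O)\stackrel{c_*}{\longrightarrow}\pi_k(G^r,O)$$
splits this sequence.
\end{proof}

\begin{cor}\label{smooth-cor}
Suppose $r\geqs3$ or $R\geqs2$. Then the smooth locus $\mathcal X_r(G)$ of $\X_r(G)$ is connected, and $\pi_k(\mathcal X_r(G))\cong\pi_k(G)^r\times\pi_{k-1}(PG)$ for $1\leqs k\leqs C-2$. This range includes $1\leqs k\leqs2(r-1)R-2$. In particular,
$$\pi_1(\mathcal X_r(G))\cong\pi_1(G)^r\qquad\text{and}\qquad\pi_2(\mathcal X_r(G))\cong\pi_1(PG).$$
\end{cor}

\begin{proof}
We have $\mathcal X_r(G)=\X_r(G)^{good}$ by Theorem \ref{sing-thm}, and $C\geqs2(r-1)R\geqs4$ by Theorem \ref{codim-thm}. Apply Theorem \ref{htpy-thm}, and recall that $\pi_2(G)=0$.
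\end{proof}

\begin{rem}
Explicit values of the higher homotopy groups, and their periodicity for classical $G$, follow as in \cite[Section 6]{GLR} by substituting the known homotopy groups of Lie groups.
\end{rem}

\section{Sharpness}

Let $d$ be the least value of $\dim G/P$ over the proper parabolic subgroups $P$. We saw in the proof of Theorem \ref{codim-thm} that $d\geqs R$.

\begin{prop}\label{exact-prop}
For $r\geqs2$, the reducible locus has codimension exactly $(r-1)d$ in $G^r$, and $C=2(r-1)d$.
\end{prop}

\begin{proof}
Let $t$ generate a Zariski dense subgroup of a maximal torus of $P$. A maximal torus lies in only finitely many parabolic subgroups, so the fiber of \eqref{red-eq} over $(t,1,\dots,1)$ is finite and non-empty. The source is irreducible, so the image has codimension exactly $(r-1)\dim G/P$. This proves the first claim.

By \eqref{bad-eq}, it remains to check that $\codim\g^h\geqs d$ for every semisimple $h\neq1$ in $PG$. Choose a simple ideal $\mathfrak s\subset\g$ on which $h$ acts non-trivially. The fixed space $\mathfrak s^h$ is proper, and it is non-zero because it contains a Cartan subalgebra of $\mathfrak s$. It is normalized by $\g^h$, so its $G$-orbit in the Grassmannian of $\mathfrak s$ has dimension at most $\codim\g^h$. The closure of this orbit contains a closed orbit, which is $G/P$ for a parabolic subgroup $P$. Since $\mathfrak s$ is simple, $G$ fixes no point of this Grassmannian, so $P\neq G$. Thus $d\leqs\dim G/P\leqs\codim\g^h$.
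\end{proof}

\begin{rem}
In \cite[Lemma 6.4, Theorem 6.5]{GLR}, the codimension of the reducible locus is bounded below by $(r-1)\mathrm{Rank}([G,G])$. When $[\g,\g]$ is simple this agrees with Theorem \ref{codim-thm}, but in general it is too large: the group $\SL_2(\C)\times\SL_2(\C)$ has rank $2$ and $d=1$. Accordingly, the computation of $\pi_1$ and $\pi_2$ in \cite[Theorem 6.8]{GLR} needs $R\geqs2$ when $r=2$, and not only $\mathrm{Rank}([G,G])\geqs2$. The following example shows that its conclusion fails in every case that Corollary \ref{smooth-cor} leaves out.
\end{rem}

\begin{exam}
Let $r=2$ and $R=1$, so that $G$ surjects onto $\mathrm{PSL}_2(\C)$. For $\rho\in G^2$, lift the two images to $A,B\in\SL_2(\C)$ and put $f(\rho)=\mathrm{tr}(ABA^{-1}B^{-1})-2$. This invariant regular function vanishes exactly when $A$ and $B$ have a common eigenvector, and then $\rho$ is reducible. So $f$ induces a map $\X_2(G)^{good}\to\C^*$.

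Take a small holomorphic disc in $G^2$ that is centered at the trivial representation and otherwise lies in $U$. Along its boundary, $f$ has positive winding number. The boundary therefore gives a non-trivial element in the kernel of the surjection
$$\pi_1(\X_2(G)^{good})=\mathrm{coker}\big(\pi_1(O)\to\pi_1(U)\big)\longrightarrow\pi_1(G)^2.$$
A finitely generated abelian group is not isomorphic to a proper quotient of itself, so $\pi_1(\X_2(G)^{good})\not\cong\pi_1(G)^2$.

The hypothesis for reducible points in Theorem \ref{sing-thm} cannot be dropped either, since $\X_2(\SL_2(\C))\cong\C^3$ is smooth (see \cite{FL}).
\end{exam}

\begin{thebibliography}{GLR}

\bibitem[FL]{FL} C. Florentino and S. Lawton, \emph{Singularities of free group character varieties}, Pacific J. Math. \textbf{260} (2012), 149--179.

\bibitem[FLR]{FLR} C. Florentino, S. Lawton and D. Ramras, \emph{Homotopy groups of free group character varieties}, Ann. Sc. Norm. Super. Pisa Cl. Sci. (5) \textbf{17} (2017), 143--185; arXiv:1412.0272.

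\bibitem[GLR]{GLR} C. Gu\'erin, S. Lawton and D. Ramras, \emph{Bad representations and homotopy of character varieties}, Ann. H. Lebesgue \textbf{5} (2022), 93--140. Numbering follows arXiv:1908.02915.

\bibitem[HSS]{HSS} H.-C. Herbig, G. W. Schwarz and C. Seaton, \emph{Symplectic quotients have symplectic singularities}, Compos. Math. \textbf{156} (2020), 613--646. Numbering follows arXiv:1706.02089.

\bibitem[JM]{JM} D. Johnson and J. J. Millson, \emph{Deformation spaces associated to compact hyperbolic manifolds}, Discrete groups in geometry and analysis, Progr. Math. \textbf{67}, Birkh\"auser, 1987, 48--106.

\bibitem[KR]{KR} J. Kuttler and Z. Reichstein, \emph{Is the Luna stratification intrinsic?}, Ann. Inst. Fourier \textbf{58} (2008), 689--721; arXiv:math/0610669.

\bibitem[Lu]{Lu} D. Luna, \emph{Slices \'etales}, Bull. Soc. Math. France, M\'emoire \textbf{33} (1973), 81--105.

\bibitem[Mu]{Mu} D. Mumford, \emph{The topology of normal singularities of an algebraic surface and a criterion for simplicity}, Publ. Math. IH\'ES \textbf{9} (1961), 5--22.

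\bibitem[Ri]{Ri} R. W. Richardson, \emph{Conjugacy classes of $n$-tuples in Lie algebras and algebraic groups}, Duke Math. J. \textbf{57} (1988), 1--35.

\bibitem[Sch]{Sch} G. W. Schwarz, \emph{Quotients, automorphisms and differential operators}, J. Lond. Math. Soc. (2) \textbf{89} (2014), 169--193. Numbering follows arXiv:1201.6369.

\end{thebibliography}

\end{document}
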